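\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\hf}[1]{\varphi^{\mathcal{H}}_{#1}}

\title[Counting Impacts]{Counting Impacts in Hybrid Systems and a Short Proof that Zeno is Rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A trajectory of a hybrid system is Zeno when its impact times accumulate. A theorem of Clark and Bloch states that a compact hybrid system which preserves a smooth measure, and has the boundary identity property, has almost no such trajectories. We give a short proof by showing that the mean number of impacts up to time $T$ is $O(T)$. The proof uses one comparison of volumes and Fatou's lemma. It needs no continuation past the Zeno time, no return map, and no boundary identity property. We recover the application to nonholonomic billiards, and we show by example that preservation of the measure cannot be weakened to pullback invariance of a volume form.
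\end{abstract}

\maketitle

\section{Introduction}
A billiard ball can strike the cushion infinitely often in finite time, even on a convex table \cite{halpern}. Before one can speak of recurrence, it must be known that such trajectories are exceptional. The same question arises for any hybrid system
\begin{equation*}
	\begin{cases}
		\dot{x} = X(x), & x\in M\setminus S,\\
		x^+ = \Delta(x^-), & x^-\in S.
	\end{cases}
\end{equation*}
Clark and Bloch \cite[Theorem 6.3]{CB} answer it for compact systems which preserve a smooth measure, and their theorem is quoted in later work, cf.\ e.g.\ \cite{CO,OSHIKC}. This note has three goals: (a) to give a simpler proof of that theorem, (b) to recover its consequences for mechanical systems, and (c) to make clear in what sense the measure must be preserved. The emphasis is on (a), which does not depend on the other two.

The proof in \cite{CB} continues each trajectory past its arrival in the set $\cZ=\overline{S}\cap\overline{\Delta(S)}$. It then cuts $\cZ$ into compact pieces, chooses a uniform impact-free time on each piece, and pushes the offending initial conditions into the null set swept out by $\cZ$. This requires the continued flow to preserve the measure, which is attributed there to the boundary identity property but is not proved. We know of no other proof in this generality. For ordinary billiards, the classical route is to construct the collision map and a finite invariant measure for it, apply Poincar\'e recurrence, and transfer the conclusion back to the flow, cf.\ \cite[Chapter 6]{CFS}. For a general hybrid system this route needs further work, as $S$ is not assumed to have finite area.

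We count impacts instead. The following example shows what to expect.

\begin{example}[Elastic bouncing ball]
Let $\dot x=p$ and $\dot p=-1$ for $x\geq 0$, with $p\mapsto -p$ at the floor, and restrict the energy to $E\leq e$. The orbit of energy $E$ has period $P=2\sqrt{2E}$, so the number of impacts up to time $T$ is an unbounded function of the initial state. However, its average over that orbit is $T/P$, and the area between neighboring orbits is $P\,dE$. Its integral is therefore $eT$, which is finite.
\end{example}

To obtain such a bound in general, we cut time into windows of length $\varepsilon$. Away from $S$, the trajectories with no impact in a window already fill all but $O(\varepsilon)$ of the volume. Only $O(\varepsilon)$ is left for those which have just been reset. This comparison is the new step, and the other ingredients are borrowed. The set swept out by $\cZ$ comes from \cite{CB}. Time slicing was used by Alexander \cite{alexander} to construct the hard-sphere flow almost everywhere. Counting events through short windows is standard for stationary point processes \cite[\S3.3]{DVJ}. For billiards, the mean collision rate is known exactly from the mean free path formula \cite[\S2.13]{CM}.

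Section \ref{sec:prelim} fixes the definitions and Section \ref{sec:zeno} proves the theorem. Section \ref{sec:mech} applies it to mechanical systems. Section \ref{sec:example} contains the example for goal (c), and Section \ref{sec:future} concludes. Result numbers in \cite{CB} refer to the arXiv version.

\section{Preliminaries}\label{sec:prelim}
\subsection{Hybrid systems}
\begin{definition}\label{def:HDS}
A compact hybrid system $\cH=(M,S,X,\Delta)$ consists of a compact $n$-manifold $M$, possibly with boundary or corners, an embedded hypersurface $S\subset M$, a smooth vector field $X$, and a smooth map $\Delta:S\to M\setminus S$. The set
\begin{equation*}
	\cZ:=\overline{S}\cap\overline{\Delta(S)}
\end{equation*}
is required to have codimension at least 2, i.e.\ to lie in a countable union of submanifolds of dimension at most $n-2$.
\end{definition}

In \cite[Theorem 6.3]{CB} it is also assumed that $\Delta(S)$ is embedded and that
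\begin{itemize}
	\item[(A.1)] an integral curve of $X$ starting in $\overline{S}\setminus S$ avoids $S$ for a positive time,
	\item[(A.2)] $X$ is transverse to $S$, and
	\item[(B)] if $s_j\in S$ and $s_j\to s\in\cZ$, then $\Delta(s_j)\to s$ (the boundary identity property).
\end{itemize}
Our proof uses none of these.

Regard $M$ as a domain in an $n$-manifold without boundary, extend $X$ with compact support, and let $\varphi_t$ be its flow. Fix a Riemannian metric in which $|X|\leq1$, with distance $d$ and the convention $d(x,\emptyset)=\infty$.

The trajectory of $x\in M\setminus S$ begins with the \textit{flight} $\varphi_t(x)$, $0\leq t<\tau$, where
\begin{equation*}
	\tau=\tau(x):=\inf\{t>0:\varphi_t(x)\notin M\setminus S\}.
\end{equation*}
Suppose that $\tau<\infty$. If $\varphi_\tau(x)\in S$, there is an \textit{impact}, and a new flight starts from the \textit{landing point} $\Delta(\varphi_\tau(x))$. Otherwise the trajectory ends; this cannot happen when $\partial M=\emptyset$ and (A.1) holds. A trajectory also ends if its impact times accumulate, in which case it is \textit{Zeno}. Initial conditions in the null set $S$ are ignored.

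Write $\zeta(x)\in[0,\infty]$ for the lifetime of the trajectory and $\hf{t}(x)$, $0\leq t<\zeta(x)$, for the right-continuous hybrid flow. These maps are Borel: $\tau$ is Borel because $S$ and the complement of $M$ are $\sigma$-compact. As in \cite{CB}, let
\begin{equation*}
	\cN:=\Big\{x:\lim_{s\to t^-}\hf{s}(x)\in\cZ\text{ for some finite }t\in(0,\zeta(x)]\Big\}.
\end{equation*}
Continuing the flow past Zeno times would add only Zeno points to $\cN$.

\subsection{Invariant measures}
Let $\mu$ be a measure on $M$ with a smooth nonnegative density. As $\varepsilon\to0^+$,
\begin{equation}\label{eq:standard}
	\mu\{x\in M:d(x,\partial M)\leq\varepsilon\}=O(\varepsilon),\qquad
	\mu(\varphi_{-\varepsilon}(A))=\mu(A)+O(\varepsilon),
\end{equation}
uniformly over Borel sets $A\subset M$ with $\varphi_{-\varepsilon}(A)\subset M$. The first estimate holds in each of finitely many boundary charts. The second holds because the density of $\varphi_{-\varepsilon}^*\mu$ is smooth in $(\varepsilon,x)$ and $M$ is compact.

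The system \textit{preserves} $\mu$ if $\mu(\hf{t}(B))=\mu(B)$ for all $t\geq0$ and all Borel sets $B\subset\{\zeta>t\}$. This is the property used in the proof in \cite{CB}, except that we require it only before the Zeno time. We need just the following inequality, for some $\kappa\geq0$:
\begin{equation}\label{eq:P}
	\mu\{x:\zeta(x)>t,\ \hf{t}(x)\in A\}\leq e^{\kappa t}\mu(A)
	\quad\text{for all $t\geq0$ and Borel $A\subset M$.}
\end{equation}
If $\cH$ preserves $\mu$, then \eqref{eq:P} holds with $\kappa=0$: take $B$ to be the set on the left. It also holds with $\kappa=0$ if invariance is defined by preimages, whether for the hybrid flow or for any continuation of it.

\section{The Zeno set of a measure-preserving system}\label{sec:zeno}
Let $\nu_T(x)\in\{0,1,\ldots,\infty\}$ count the impacts of the trajectory of $x$ at times $s\leq T$ with $s<\zeta(x)$. The case $\kappa=0$ of the next theorem contains \cite[Theorem 6.3]{CB}.

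\begin{theorem}\label{thm:main}
Let $\cH$ be a compact hybrid system and let $\mu$ be a smooth measure which is preserved by $\cH$, or which merely satisfies \eqref{eq:P}. Then
\begin{equation}\label{eq:count}
	\int_M\nu_T\,d\mu\leq CTe^{\kappa T}\quad\text{for all }T>0,
\end{equation}
where $C$ depends only on $M$, $X$, $\mu$ and $\kappa$. Almost no trajectory is Zeno, and $\mu(\cN)=0$.
\end{theorem}

\begin{proof}
\textit{Step 1: flights avoid $\cZ$.} The set $\cO=M\cap\bigcup_{t\in\mathbb{R}}\varphi_t(\cZ)$ is null, since it is covered by countably many smooth images of manifolds of dimension at most $n-1$. Call $x$ \textit{exceptional} if its trajectory has a flight of positive duration which meets $\cZ$, endpoints included. That whole flight lies in $\cO$, so $\hf{r}(x)\in\cO$ for some rational $r$. By \eqref{eq:P}, the exceptional points form a null set.

\textit{Step 2: one window.} For $\varepsilon>0$, put
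\begin{gather*}
	U=\{x\in M:d(x,S)>\varepsilon\},\qquad U'=\{x\in U:d(x,\partial M)>\varepsilon\},\\
	I_\varepsilon=\{x:\zeta(x)>\varepsilon,\ \hf{\varepsilon}(x)\in U,\text{ and $x$ has an impact in }(0,\varepsilon]\}.
\end{gather*}
Since $|X|\leq1$, an integral curve through a point of $U'$ stays away from $S\cup\partial M$ during the times $[-\varepsilon,\varepsilon]$. So $\hf{\varepsilon}$ carries $\varphi_{-\varepsilon}(U')$ into $U$ without impact. Thus $I_\varepsilon$ and $\varphi_{-\varepsilon}(U')$ are disjoint, and both are carried into $U$. By \eqref{eq:P} and \eqref{eq:standard}, for small $\varepsilon$,
\begin{equation}\label{eq:window}
	\mu(I_\varepsilon)\leq e^{\kappa\varepsilon}\mu(U)-\mu(\varphi_{-\varepsilon}(U'))
	=\mu(U\setminus U')+O(\varepsilon)\leq C\varepsilon.
\end{equation}

\textit{Step 3: all windows.} Let $\varepsilon=T/m$, and let $f_m(x)$ be the number of $k\in\{0,\ldots,m-1\}$ for which $\hf{k\varepsilon}(x)$ is defined and lies in $I_\varepsilon$. By \eqref{eq:P} and \eqref{eq:window}, for large $m$,
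\begin{equation*}
	\int_Mf_m\,d\mu\leq m\,e^{\kappa T}\mu(I_\varepsilon)\leq CTe^{\kappa T}.
\end{equation*}
Suppose that $x$ is not exceptional, and consider an impact counted by $\nu_T(x)$. Its landing point $p$ starts a flight of positive duration, so $p\in\Delta(S)\setminus\cZ$ and hence $d(p,S)>0$. For large $m$, the window $(k\varepsilon,(k+1)\varepsilon]$ containing the impact closes during that flight. The state is then within $\varepsilon$ of $p$, and so lies in $U$ once $2\varepsilon<d(p,S)$. This $k$ is therefore counted by $f_m(x)$. Any finite collection of impacts occupies distinct windows for large $m$, so $\nu_T(x)\leq\liminf_m f_m(x)$. Fatou's lemma gives \eqref{eq:count}.

A Zeno point has $\nu_T=\infty$ for some integer $T$, so the Zeno points form a null set. A point of $\cN$ which is not Zeno reaches $\cZ$ along a flight, and is exceptional. Hence $\mu(\cN)=0$.
\end{proof}

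\begin{remark}
If one grants, as in \cite{CB}, that the continued flow preserves $\mu$, then Step 1 is the entire proof: by (A.1), the continued trajectory of a point of $\cN$ lies in $\cO$ at some rational time. Steps 2 and 3 take the place of that assertion.
\end{remark}

\begin{remark}
If $\partial M=\emptyset$ and $\cH$ preserves $\mu$, then $U'=U$ and $\mu(\varphi_{-\varepsilon}(U))=\mu(U)$. The proof then gives $C=0$. This is why we allow a boundary, which the phase space of a billiard has.
\end{remark}

\section{Invariant volumes in impact systems}\label{sec:mech}
This section verifies \eqref{eq:P} for elastic mechanical systems. We assume (A.2) throughout.

\subsection{From forms to measures}
For $y\in S$ and small $s$, let $a(s,y)=\varphi_s(y)$ and $b(s,y)=\varphi_s(\Delta(y))$. By (A.2), $a$ is a local diffeomorphism, and passage through a single impact reads
\begin{equation}\label{eq:box}
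	\hf{t}(a(s,y))=b(s+t,y),\qquad s<0\leq s+t.
\end{equation}
Let $\iota:S\hookrightarrow M$ be the inclusion. For any differential form $\alpha$, at $s=0$,
\begin{equation*}
	a^*\alpha=\iota^*\alpha+ds\wedge\iota^*i_X\alpha,\qquad
	b^*\alpha=\Delta^*\alpha+ds\wedge\Delta^*i_X\alpha.
\end{equation*}
If $\mathcal{L}_X\alpha=0$, both pullbacks are independent of $s$. The map \eqref{eq:box} then preserves $\alpha$ exactly when $\Delta^*\alpha=\iota^*\alpha$ and $\Delta^*i_X\alpha=\iota^*i_X\alpha$. These are the specular and energy conditions of \cite[Theorem 4.4]{CB}. For any volume form $\mu$, the same formulas show that an impact multiplies $\mu$ by the \textit{hybrid Jacobian} $\cJ_\mu(\Delta)$ of \cite{CB}, defined by
\begin{equation*}
	\Delta^*i_X\mu=\cJ_\mu(\Delta)\cdot\iota^*i_X\mu.
\end{equation*}
This is local information. To control the measure we also need injectivity.

\begin{proposition}\label{prop:bridge}
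Let $\cH$ be a compact hybrid system satisfying (A.2), and let $\mu$ be a volume form with $|\cJ_\mu(\Delta)|\geq1$. Suppose that $\Delta$ is injective and that, for each $p\in\Delta(S)$, we have $\varphi_{-s}(p)\notin M$ for all small $s>0$. Then \eqref{eq:P} holds with $\kappa=\max_M|\mathrm{div}_\mu(X)|$.
\end{proposition}

\begin{proof}
Suppose that two trajectories agree at time $t$. They agree back to the most recent impact of either one, or back to time zero if there is none. No flight in $M$ can arrive at a landing point, so the other trajectory has an impact at the same moment. As $\Delta$ is injective, they agree just before it too. Repeating this finitely many times shows that $\hf{t}$ is injective on $\{\zeta>t\}$.

Cover $S$ by countably many flow boxes on which $a$ is invertible, and bracket each impact by nearby times from $\mathbb{Q}\cup\{t\}$. This splits $\{\zeta>t\}$ into countably many Borel sets, on each of which $\hf{t}$ is a fixed smooth composition of maps $\varphi_r$ and maps \eqref{eq:box}. Its Jacobian with respect to $\mu$ is
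\begin{equation*}
	\exp\left(\int_0^t\mathrm{div}_\mu(X)(\hf{s}(x))\,ds\right)\cdot\prod_{\text{impacts}}\cJ_\mu(\Delta),
\end{equation*}
which has modulus at least $e^{-\kappa t}$. By injectivity and change of variables, $\mu(\hf{t}(B))\geq e^{-\kappa t}\mu(B)$ for Borel $B\subset\{\zeta>t\}$. Take $B$ to be the set on the left of \eqref{eq:P}.
\end{proof}

\subsection{Nonholonomic billiards}
Let $L=\frac12g(v,v)-V(q)$ be a natural Lagrangian on $Q$, and let $\cD\subset TQ$ be the joint kernel of pointwise independent 1-forms. The unconstrained case is $\cD=TQ$. The Lagrange-d'Alembert vector field $X$ on $\cD$ satisfies $\dot q=v$ and conserves the energy $E=\frac12g(v,v)+V(q)$. Let the table $\{h\geq0\}\subset Q$ be compact, with $h$ smooth. As in \cite{CB}, assume that the orthogonal projection $w$ of $\nabla h$ onto $\cD$ does not vanish on the wall $\{h=0\}$.

An elastic impact fixes $q$, preserves $g(v,v)$, and changes $v$ by a nonzero element of $\cD\cap(\cD^\perp+\mathbb{R}\nabla h)=\mathbb{R}w$. It is therefore the reflection
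\begin{equation*}
	\Delta(q,v)=\left(q,\ v-2\,\frac{dh(v)}{g(w,w)}\,w\right),
\end{equation*}
a formula found in \cite[Proposition 6]{BHCB}.

Call a volume form on $\cD$ \textit{basic} if it equals $\rho(q)\,dq\wedge du$ in local coordinates $(q,u)$ with $u$ linear on the fibers. The Liouville volume and the nonholonomic volume of \cite{CB} are basic, as are their multiples by positive functions of $q$. The next statement is the conclusion $\cJ=1$ of \cite[Theorem 5.4]{CB}.

\begin{proposition}\label{prop:jac}
Every basic volume form has $\cJ_\mu(\Delta)=1$.
\end{proposition}

\begin{proof}
Take $h$ as the first coordinate on $Q$, and let $q'$ denote the others. On $\{h=0\}$, the form $i_X\mu$ restricts to $\rho(q)\,dh(v)\,dq'\wedge du$. The map $\Delta$ fixes $q$ and is a reflection on each fiber, so it reverses the sign of $dq'\wedge du$. It also reverses the sign of $dh(v)$.
\end{proof}

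\begin{corollary}
On a compact table, almost every trajectory of an elastic mechanical system, constrained or not, exists for all positive time and is not Zeno. If $X$ preserves a basic volume form, then almost every trajectory is recurrent.
\end{corollary}

\begin{proof}
Choose $e$ larger than the maximum of $V$ on the table. Then $M=\{h\geq0,\ E\leq e\}\subset\cD$ is a compact manifold with corners. Let $S=\{h=0,\ dh(v)<0,\ E<e\}$. The set $\cZ=\{h=0,\ dh(v)=0,\ E\leq e\}$ has codimension 2 because $w\neq0$. The field $X$ is transverse to $S$, the map $\Delta$ is injective, and $dh(v)>0$ at every landing point. Propositions \ref{prop:bridge} and \ref{prop:jac} give \eqref{eq:P} for any basic volume $\mu$.

A trajectory starting in the interior of $M$ can end only by being Zeno or by reaching the wall with $dh(v)=0$. In the second case it starts in $\cN$. By Theorem \ref{thm:main}, $\zeta=\infty$ almost everywhere.

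If $X$ preserves $\mu$, then $\kappa=0$. Applying \eqref{eq:P} to a set and to its complement now gives equality, so the Poincar\'e recurrence theorem applies to $\hf{1}$. Finally, let $e\to\infty$ along a sequence.
\end{proof}

\section{An invariant volume form with many Zeno trajectories}\label{sec:example}
A hybrid flow need not be injective, so $(\hf{t})^*\mu=\mu$ does not imply that the measure $\mu$ is preserved. The distinction matters for Zeno.

\begin{example}[Merging on the torus]\label{ex:torus}
Let $M=\mathbb{R}^2/(8\mathbb{Z})^2$, $X=\partial/\partial x$ and $\mu=dx\wedge dy$. For $k\geq0$, put $c_k=2^{-k}$ and
\begin{equation*}
	S_k^-=\{c_k\}\times\left(c_k,\tfrac32c_k\right),\qquad
	S_k^+=\{c_k\}\times\left(\tfrac32c_k,2c_k\right).
\end{equation*}
Let $S$ be the union of these segments, with reset
\begin{equation*}
	\Delta(c_k,y)=\begin{cases}
		\left(-c_k,\ y-\tfrac12c_k\right) & \text{on }S_k^-,\\
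		\left(-3c_k,\ y-c_k\right) & \text{on }S_k^+.
	\end{cases}
\end{equation*}
Then $S$ is embedded and transverse to $X$, the map $\Delta$ is an embedding, and $\cZ=\{(0,0)\}$. The horizontal lines through points of $\overline{S}\setminus S$ miss $S$, which gives (A.1). Property (B) holds since $c_k\to0$. On each segment $\Delta$ is a translation, so $\cJ_\mu(\Delta)=1$ and the form $\mu$ is invariant under the hybrid flow.

Take a point with $0<y<2$ and $y$ not a dyadic rational. It lies in a strip $c_k<y<2c_k$ and reaches $S_k^-\cup S_k^+$ within time 8. It lands in the next strip, again at a non-dyadic height, and has its next impact within time $4c_k$. Repeating this, we see that the trajectory is Zeno and converges to the origin. Hence $\mu(\cN)\geq16$, a quarter of the area of the torus.
\end{example}

Here $\Delta(S_k^-)$ and $\Delta(S_k^+)$ feed the same horizontal lines, so trajectories merge in pairs and the measure is not preserved. Thus the hypothesis of \cite[Theorem 6.3]{CB} must be read as it is stated and used there, as a condition on the measure. The variant \cite[Theorem 6.4]{CB}, whose only hypothesis on the volume is $\cJ_\mu(\Delta)=1$, needs a further assumption. Those of Proposition \ref{prop:bridge} suffice.

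\section{Conclusion and future work}\label{sec:future}
The rarity of Zeno trajectories follows from a bound on the mean number of impacts (Theorem \ref{thm:main}), and the bound does not depend on the impact surface or the reset. It applies to elastic nonholonomic billiards whether or not the continuous motion preserves a volume (Propositions \ref{prop:bridge} and \ref{prop:jac}). An invariant volume form alone is not enough (Example \ref{ex:torus}).

Two questions remain outside this argument. An average says nothing about an individual trajectory, so the conjecture in \cite{CB} that $C^3$ walls admit no Zeno trajectory at all is untouched. It would also be useful to know when \eqref{eq:P} holds for the Hamiltonian systems of hybrid optimal control \cite{CO}, where resets may land in the interior of the state space.

\end{document}
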